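\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\lb}{\lambda^\bullet}

\begin{document}
\title[Aspherical values by counting]{Aspherical values for rational Cherednik algebras by counting lowest weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dunkl and Griffeth describing the aspherical values for the rational Cherednik algebra of type $G(r,1,n)$. Instead of computing norms of generalized Jack polynomials, we count the irreducible modules in category $\OO_c$ that contain a non-zero invariant.
\end{abstract}

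\maketitle

\section{Introduction}

We consider the rational Cherednik algebra $\HH_c$ of the group $W=G(r,1,n)$, for arbitrary positive integers $r$ and $n$. Here $c=(c_0,d_0,\dots,d_{r-1})\in\CC^{r+1}$, the $d_l$ sum to zero, and their subscripts are read modulo $r$. Put $e=|W|^{-1}\sum_{w\in W}w$. One calls $c$ \emph{aspherical} if $\HH_ce\HH_c\neq\HH_c$, that is, if $M\mapsto eM$ fails to be an equivalence between modules over $\HH_c$ and over $e\HH_ce$. Our goal is an elementary proof of the following result of Dunkl and Griffeth, Theorem~3.4 of \cite{DuGr}.

\begin{theorem}\label{main}
The aspherical parameters $c$ are those satisfying at least one of the following conditions.
\begin{enumerate}
\item[(a)] There are integers $1\leq k<m\leq n$ with $c_0=-k/m$.
\item[(b)] There are positive integers $p,q$ with $pq\leq n$, an integer $0\leq l\leq r-1$, and an integer $k$ not divisible by $r$ such that
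$$k=d_l-d_{l-k}+r(q-p)c_0\quad\text{and}\quad 1\leq k\leq l+(p-1)r.$$
\end{enumerate}
\end{theorem}

Fixing $m=q-p$ and taking $p$ as large as possible, one may rewrite the two conditions displayed in (b) as
$$k=d_l-d_{l-k}+rmc_0,\qquad |m|\leq n-1,\qquad 1\leq k\leq l+\left\lfloor\sqrt{n+\tfrac14m^2}-\tfrac12m-1\right\rfloor r.$$
This is the form given in Theorem~1.1 of \cite{DuGr}, except that the integer part is not printed there. It has to be understood, as it is in \cite{Zha}: for $r=3$ and $n=2$ the hyperplane $d_0-d_2=1$ would otherwise be included, and it is not among those in (b).

The case $r=1$ is due to Gordon--Stafford \cite{GoSt} and Bezrukavnikov--Etingof \cite{BeEt}. The proof in \cite{DuGr} starts from the norm formula of \cite{Gri} for non-symmetric generalized Jack polynomials, symmetrizes it using intertwining operators, and reduces the result to a hook product for the invariant of minimal degree in a standard module. The converse uses the description of submodules in \cite{Gri} and the parabolic induction of \cite{BeEt}. We keep the minimal degree invariant but need none of this machinery. All we compute is the eigenvalue on it of a symmetric polynomial in the Dunkl--Opdam operators, and that can be read from one coefficient.

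Write $b=(l,i,j)$ for the box in row $i$ and column $j$ of the component $\lambda^l$ of an $r$-partition $\lb=(\lambda^0,\dots,\lambda^{r-1})$. Define its \emph{weight} by
\begin{equation}\label{weight}
\wt_c(b)=l+(i-1)r-d_l-r(j-i)c_0,
\end{equation}
and let $\wt_c(\lb)$ be the multiset of weights of the boxes of $\lb$. The irreducible modules $L_c(\lb)$ in category $\OO_c$ are indexed by the $r$-partitions of $n$.

\begin{theorem}\label{count}
For every $c$, the number of $r$-partitions $\lb$ of $n$ with $eL_c(\lb)\neq0$ equals the number of distinct multisets $\wt_c(\lb)$, as $\lb$ runs over all $r$-partitions of $n$.
\end{theorem}

It follows that $c$ is aspherical exactly when two $r$-partitions of $n$ have the same multiset of weights. An inspection of Young diagrams then gives Theorem~\ref{main}, in both directions.

Theorem~\ref{count} is an algebraic form of a count predicted by the Hikita--Nakajima conjecture for the Gieseker variety, and the work on that conjecture is the closest to ours. We use the $B$-algebra of \cite{BLPW}. The dimension of its commutative analog was found by Hikita \cite{Hik} for $r=1$ and by Hatano \cite{Hat} in general, and Lemma~\ref{span} reproves their upper bound. Krylov and Shlykov \cite{KrSh}, working with the Cherednik algebra at $t=0$, generate this algebra by symmetric polynomials in the Dunkl--Opdam operators and embed it by its action on standard modules; Lemma~\ref{characters} follows their method. Dinkins, Karpov and Krylov \cite{DKK} prove a quantum version of the conjecture using quasimaps, and discuss the drop in the number of Verma modules at special parameters. What we add is a direct proof of the count, with no geometry, and the deduction of Theorem~\ref{main} from it.

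No result of these papers or of \cite{DuGr} is assumed. Beyond textbook algebra, we use only the standard facts about $W$ and $\HH_c$ stated in the next two subsections. The ordering of $\OO_c$, which is the other subject of \cite{DuGr}, is a separate question that we do not treat.

\subsection{Tableaux and the groups $G(r,1,n)$}

For a box $b=(l,i,j)$ put
$$\beta(b)=l,\qquad \ct(b)=j-i,\qquad S(b)=l+(i-1)r,$$
so that $\wt_c(b)=S(b)-d_{\beta(b)}-r\,\ct(b)c_0$. Two boxes have the same value of $S$ exactly if they lie in the same row of the same component.

Let $\zeta=e^{2\pi\sqrt{-1}/r}$. The group $W$ is generated by the transpositions $s_{ij}\in S_n$ and the diagonal matrices $\zeta_i$, where $\zeta_i$ multiplies the $i$th basis vector of $\CC^n$ by $\zeta$. We abbreviate $s_i=s_{i,i+1}$ and set
$$s_{ij}^{(t)}=\zeta_i^ts_{ij}\zeta_i^{-t},\qquad \sigma_{ij}=\sum_{t}s_{ij}^{(t)},\qquad \phi_i=\sum_{j<i}\sigma_{ij},\qquad e_{il}=\frac1r\sum_t\zeta^{-lt}\zeta_i^t,$$
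with $t$ running over $\ZZ/r\ZZ$.

Let $\lb$ be an $r$-partition of $n$ and $n_l=|\lambda^l|$. The irreducible $W$-module $S^{\lb}$ is induced from the module $\bigotimes_lS^{\lambda^l}$ for $\prod_lG(r,1,n_l)$, where $S^{\lambda^l}$ is the Specht module and the $\zeta_i$ belonging to the $l$th factor act by $\zeta^l$. It has a seminormal basis $v_T$ indexed by standard Young tableaux (see section~3 of \cite{Gri}). If $b_i$ is the box containing $i$ in $T$, then
\begin{equation}\label{seminormal}
\zeta_iv_T=\zeta^{\beta(b_i)}v_T,\qquad \phi_iv_T=r\,\ct(b_i)v_T,\qquad s_iv_T=v_T\ \text{ if }S(b_i)=S(b_{i+1}).
\end{equation}

\subsection{The rational Cherednik algebra}

Let $R=\CC[c_0,d_0,\dots,d_{r-1}]/(d_0+\dots+d_{r-1})$. The $R$-algebra $\HH$ is generated by $W$ and two polynomial rings $R[x_1,\dots,x_n]$ and $R[y_1,\dots,y_n]$. Conjugation by $S_n$ permutes the variables, conjugation by $\zeta_i$ multiplies $x_i$ by $\zeta^{-1}$ and $y_i$ by $\zeta$ and fixes the other variables, and
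\begin{align}
[y_i,x_i]&=1-c_0\sum_{j\neq i}\sigma_{ij}-\sum_{l=0}^{r-1}(d_l-d_{l-1})e_{il},\label{rel1}\\
[y_i,x_j]&=c_0\sum_t\zeta^{-t}s_{ij}^{(t)}\qquad\text{for }i\neq j.\label{rel2}
\end{align}
These are the conventions of \cite{DuGr}. A parameter $c$ is a homomorphism $R\to\CC$, and a subscript $c$ denotes specialization. Accordingly, $\wt(b)$ is \eqref{weight} regarded as an element of $R$.

Filter $\HH$ by placing $RW$ in degree $0$ and the $x_i,y_i$ in degree $1$. The PBW theorem \cite{EtGi} says that the associated graded algebra is $R[x,y]\rtimes W$. Hence the \emph{standard module} $M(\lb)$, induced from $R\otimes S^{\lb}$ with the $y_i$ acting by zero, is $R[x]\otimes S^{\lb}$.

There is also a grading $\HH=\bigoplus_m\HH^m$ with $x_i$, $y_i$ and $RW$ in degrees $1$, $-1$ and $0$, and the word \emph{degree} will refer to it unless we mention the filtration. The Euler element $\mathrm{eu}\in\HH$ satisfies $[\mathrm{eu},h]=mh$ for $h\in\HH^m$ and acts on $1\otimes S^{\lb}$ by a scalar. So every two-sided ideal of $\HH_c$ is graded, and every subquotient of $M_c(\lb)$ is graded by the eigenspaces of $\mathrm{eu}$. Category $\OO_c$ consists of the finitely generated $\HH_c$-modules with locally nilpotent action of the $y_i$. Each $M_c(\lb)$ has a unique irreducible quotient $L_c(\lb)$, and these form a complete and irredundant list of the irreducible objects of $\OO_c$. For these facts see \cite{GGOR}.

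\subsection{The Dunkl--Opdam operators}

For $1\leq i\leq n$ put
\begin{equation}
z_i=x_iy_i-D_i-c_0\phi_i,\quad\text{where}\quad D_i=\sum_{l=0}^{r-1}d_le_{il}.
\end{equation}
These are the operators of \cite{DuOp}, normalized essentially as in \cite{Web}. The next lemma is well known; we check it in our normalization.

\begin{lemma}\label{commute}
The $z_i$ commute with one another, and symmetric polynomials in $z_1,\dots,z_n$ commute with $W$.
\end{lemma}
\begin{proof}
By its definition $z_j$ commutes with the diagonal matrices and with $s_i$ for $i\neq j-1,j$. Let $i<j$. Then $z_j$ commutes with $D_i$ and $\phi_i$. By \eqref{rel2} we have $[y_i,x_j]y_j=c_0y_i\sigma_{ij}$, and likewise with $i$ and $j$ interchanged, whence
$$[x_iy_i,x_jy_j]=c_0(x_iy_i-x_jy_j)\sigma_{ij}=c_0[x_iy_i,\sigma_{ij}].$$
So $z_j$ commutes with $x_iy_i$, and therefore with $z_i$. Finally, with $\pi_i=\sum_t\zeta_i^t\zeta_{i+1}^{-t}$ we have $s_iz_i=z_{i+1}s_i+c_0\pi_i$ and $s_iz_{i+1}=z_is_i-c_0\pi_i$. Thus $s_i$ commutes with $z_i+z_{i+1}$ and $z_iz_{i+1}$.
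\end{proof}

\section{The minimal degree invariant}

In this section $\lb$ is a fixed $r$-partition of $n$.

\subsection{Definition of $g_{\lb}$}

Number the boxes $b_1,\dots,b_n$ of $\lb$ in order of increasing $S$, going from left to right within each row. This is a standard Young tableau $T$. Put $\mu=(S(b_1),\dots,S(b_n))$ and
$$g_{\lb}=e(x^\mu\otimes v_T)\in eM(\lb).$$
Up to a scalar, this is the invariant studied in section~3 of \cite{DuGr}.

\begin{lemma}\label{minimal}
The coefficient of $x^\mu$ in $g_{\lb}$ is a non-zero rational multiple of $v_T$, and the lowest non-zero graded piece of $eM(\lb)$ is $Rg_{\lb}$.
\end{lemma}
\begin{proof}
By \eqref{seminormal}, the vector $x^\mu\otimes v_T$ is fixed by the diagonal matrices and by the stabilizer of $\mu$ in $S_n$. This gives the first claim. By Frobenius reciprocity,
$$(\CC[x]\otimes S^{\lb})^W\cong\bigotimes_{l=0}^{r-1}\left((X^l\CC[X^r])^{\otimes n_l}\otimes S^{\lambda^l}\right)^{S_{n_l}},$$
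where $X$ is a single variable. By Schur--Weyl duality, the Hilbert series of this space is the product of Schur functions $\prod_ls_{\lambda^l}(u^l,u^{l+r},u^{l+2r},\dots)$. This product counts, by the sum of their entries, the column-strict fillings of $\lb$ in which the entries of $\lambda^l$ belong to $\{l,l+r,\dots\}$. The unique smallest filling is $b\mapsto S(b)$, and its sum is the degree of $g_{\lb}$.
\end{proof}

\subsection{The eigenvalues on $g_{\lb}$}

The proof of the following theorem is the usual triangularity argument for Dunkl--Opdam operators (compare Theorem~5.1 of \cite{Gri}), applied to a single monomial.

\begin{theorem}\label{eigenvalue}
For every symmetric polynomial $f$,
$$f(z_1,\dots,z_n)\,g_{\lb}=f(\wt(b_1),\dots,\wt(b_n))\,g_{\lb}.$$
\end{theorem}
\begin{proof}
By Lemmas~\ref{commute} and~\ref{minimal} the left-hand side is a multiple of $g_{\lb}$, so it suffices to compare coefficients of $x^\mu$.

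For a polynomial $h$ in the $x$'s write $\partial_{ij}^{(t)}h=(h-s_{ij}^{(t)}h)/(x_i-\zeta^tx_j)$. If $v\in S^{\lb}$ satisfies $\zeta_iv=\zeta^lv$, then \eqref{rel1} and \eqref{rel2} give the Dunkl operator formula
$$y_i(x^\nu\otimes v)=(\nu_i-d_l+d_{l-\nu_i})\,x_i^{-1}x^\nu\otimes v-c_0\sum_{j\neq i}\sum_t\partial_{ij}^{(t)}x^\nu\otimes s_{ij}^{(t)}v.$$
Now $D_i$ acts on $x^\nu\otimes v$ by $d_{l-\nu_i}$, and $x_i\partial_{ij}^{(t)}h+s_{ij}^{(t)}h=h+\zeta^tx_j\partial_{ij}^{(t)}h$. Hence for all $v\in S^{\lb}$,
\begin{align}\label{z action}
z_i(x^\nu\otimes v)&=x^\nu\otimes(\nu_i-D_i-c_0\phi_i)v\\
&\quad-c_0\sum_{j>i}\sum_tx_i\partial_{ij}^{(t)}x^\nu\otimes s_{ij}^{(t)}v-c_0\sum_{j<i}\sum_t\zeta^tx_j\partial_{ij}^{(t)}x^\nu\otimes s_{ij}^{(t)}v.\notag
\end{align}

Let $\Pi$ be the convex hull of the $S_n$-orbit of $\mu$, and suppose $\nu\in\Pi$. A monomial $x^\kappa$ in the second line of \eqref{z action} occurs in $x_{\min(i,j)}\partial_{ij}^{(t)}x^\nu$ for some $j$ and $t$. Expanding the divided difference shows that $\kappa$ lies on the segment joining $\nu$ to $s_{ij}\nu$ and that $\kappa_{\max(i,j)}<\max(\nu_i,\nu_j)$. So $\kappa\in\Pi$, and the linear function $\kappa_1+2\kappa_2+\dots+n\kappa_n$ is strictly smaller at $\kappa$ than at one end of the segment. Since $\mu$ is non-decreasing, it maximizes this function on $\Pi$. Therefore $\kappa\neq\mu$.

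It follows that the span of the $x^\nu\otimes v$ with $\nu\in\Pi$ is stable under $z_i$, and that applying $z_i$ to an element of this span transforms the coefficient of $x^\mu$ by the operator $\mu_i-D_i-c_0\phi_i$. The span contains $g_{\lb}$, and by \eqref{seminormal} this operator multiplies $v_T$ by $\wt(b_i)$.
\end{proof}

\section{Lowest weights for the spherical subalgebra}

Let $N$ be the number of $r$-partitions of $n$. Put $A=e\HH e$ and $A^m=e\HH^me$, and define
$$B=A^0\Big/\sum_{m>0}A^mA^{-m}.$$
If $M$ is a graded $\HH$-module, bounded below and with $eM\neq0$, then $B$ acts on the lowest non-zero graded piece $M^{\min}$ of $eM$. By Lemma~\ref{minimal}, its action on $M(\lb)^{\min}$ is given by an $R$-algebra homomorphism $\chi_{\lb}:B\to R$.

\subsection{A spanning set for $B$}

\begin{lemma}\label{span}
The $R$-module $B$ is spanned by $N$ elements of the form $f(z_1,\dots,z_n)e$ with $f$ symmetric. In particular, $B$ is commutative.
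\end{lemma}
\begin{proof}
The filtration of $A$ is compatible with its grading, and the associated graded algebra is $R\otimes Q$, where $Q=\CC[x,y]^W$. The symbol of $(z_1^j+\dots+z_n^j)e$ is $P_j=\sum_i(x_iy_i)^j$. By induction on the filtration degree, it suffices to show that
$$\overline Q=Q^0\Big/\sum_{m>0}Q^mQ^{-m}=Q/(Q^m:m\neq0)$$
is spanned by $N$ monomials in $P_0,P_1,P_2,\dots$.

For a monomial $f=X^aY^b$ with $a=b\bmod r$, put $P(f)=\sum_if(x_i,y_i)\in Q$. In $\overline Q$ this is $P_a$ if $a=b$ and zero otherwise. For any such monomials $f_1,\dots,f_s$ there is the classical identity
\begin{equation}\label{cycles}
\sum_{w\in S_s}\mathrm{sgn}(w)\prod_{\text{cycles $C$ of $w$}}P\Big(\prod_{a\in C}f_a\Big)=\sum_{\substack{1\leq i_1,\dots,i_s\leq n\\ \text{distinct}}}\ \prod_{a=1}^sf_a(x_{i_a},y_{i_a}).
\end{equation}
Indeed, on the left a sequence $(i_1,\dots,i_s)$ is counted with the sum of the signs of the permutations fixing it. For $s=n$ the right-hand sides span $Q$. So $\overline Q$ is spanned by the products $P_{j_1}\cdots P_{j_k}$.

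Given such a product, write $j_a=l_a+rq_a$ with $0\leq l_a\leq r-1$, and call $s=\sum_a(q_a+1)$ its \emph{size}. Suppose $s>n$, and apply \eqref{cycles} with
$$f_a=X^{j_a}Y^{l_a}\ \text{ for }1\leq a\leq k,\qquad f_a=Y^r\ \text{ for }k<a\leq s.$$
The right-hand side is an empty sum. On the left, $w$ contributes zero in $\overline Q$ unless each of its cycles meets $\{1,\dots,k\}$, so we need only consider $w$ with at most $k$ cycles. If there are exactly $k$, then the contribution is zero unless, for each $a\leq k$, the cycle through $a$ consists of $a$ and $q_a$ indices greater than $k$. Such permutations exist, and each contributes the same term $(-1)^{s-k}P_{j_1}\cdots P_{j_k}$. Thus in $\overline Q$ a product of size greater than $n$ is a linear combination of products with fewer factors.

By induction on the number of factors, the products of size at most $n$ span $\overline Q$. Since $P_0=n$ has size $1$, so do those of size exactly $n$. These are indexed by the $r$-partitions of $n$, a factor $P_{l+rq}$ corresponding to a part $q+1$ in the $l$th component.
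\end{proof}

\subsection{The characters of $B$}

From now on we fix a parameter $c$. Let $\mathcal X_c$ be the set of ring homomorphisms $B\to\CC$ extending $c:R\to\CC$.

\begin{lemma}\label{characters}
The set $\mathcal X_c$ consists of the homomorphisms $c\circ\chi_{\lb}$, and $c\circ\chi_{\lb}=c\circ\chi_{\mu^\bullet}$ exactly if $\wt_c(\lb)=\wt_c(\mu^\bullet)$.
\end{lemma}
\begin{proof}
The second claim is immediate from Theorem~\ref{eigenvalue} and Lemma~\ref{span}.

A box $b$ is determined by $\wt(b)\in R$, whose constant term is $S(b)$ and in which $c_0$ has coefficient $-r\,\ct(b)$. So by Theorem~\ref{eigenvalue} the $N$ homomorphisms $\chi_{\lb}$ are distinct, and hence linearly independent over the fraction field of $R$. The $N$ by $N$ matrix of their values on the spanning set of Lemma~\ref{span} therefore has non-zero determinant, and so $\bigcap_{\lb}\ker\chi_{\lb}=0$. For $\psi\in\mathcal X_c$, the prime ideal $\ker\psi$ must then contain some $\ker\chi_{\lb}$. It contains $a-\chi_{\lb}(a)$ for every $a\in B$, so $\psi=c\circ\chi_{\lb}$.
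\end{proof}

\subsection{Proof of Theorem~\ref{count}}

Let $L\in\OO_c$ be irreducible with $eL\neq0$. If $0\neq v\in L^{\min}$, then $\HH v=L$ and so $A^0v=L^{\min}$. Thus $L^{\min}$ is a finite dimensional irreducible module over the commutative algebra $B$. It is therefore a line $\CC v$, on which $B$ acts by some $\psi_L\in\mathcal X_c$. By Lemma~\ref{characters}, it suffices to show that $L\mapsto\psi_L$ is a bijection from the isomorphism classes of such $L$ to $\mathcal X_c$.

Let $h\in\HH^m$. If $hv\neq0$, then by irreducibility $h'hv=v$ for some $h'\in\HH^{-m}$. Consequently
$$hv=0\quad\text{exactly if}\quad\psi_L(e\HH^{-m}he)=0.$$
So $\psi_L$ determines the graded left ideal $\mathrm{Ann}(v)$, and with it $L\cong\HH/\mathrm{Ann}(v)$. This proves injectivity.

Given $\lb$, let $L$ be an irreducible quotient of the submodule $\HH_cg_{\lb}$ of $M_c(\lb)$. The image of $g_{\lb}$ in $L$ is non-zero, and by Lemma~\ref{minimal} it spans $L^{\min}$. Hence $\psi_L=c\circ\chi_{\lb}$, and surjectivity follows from Lemma~\ref{characters}.\qed

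\section{Aspherical values}

\subsection{Reduction to category $\OO_c$}

The next lemma is Theorem~4.1(i) of \cite{BeEt}, and is a consequence of Ginzburg's version \cite{Gin} of Duflo's theorem. We include a proof.

\begin{lemma}\label{duflo}
The parameter $c$ is aspherical exactly if $eL_c(\lb)=0$ for some $\lb$.
\end{lemma}
\begin{proof}
If $e$ kills a non-zero module, then so does $\HH_ce\HH_c$, and $c$ is aspherical. Conversely, suppose $\overline\HH=\HH_c/\HH_ce\HH_c\neq0$. By the PBW theorem, $\overline\HH$ is a finitely generated module over $\CC[x]^W\otimes\CC[y]^W$, with the first factor acting on the left and the second on the right. By Nakayama's lemma and the Nullstellensatz, there is a maximal ideal $\mathfrak n\subset\CC[x]^W$ with $K=\overline\HH/\mathfrak n\overline\HH\neq0$. This $K$ is a right $\HH_c$-module, finitely generated over $\CC[y]^W$.

Let $\mathfrak m\subset\CC[y]^W$ be the ideal of invariants without constant term. If $K\mathfrak m=K$, then $K$ is killed by $1+f$ for some $f\in\mathfrak m$. But the annihilator of $K$ in $\HH_c$ is a two-sided ideal, hence graded, so it would contain $1$. Therefore $K\mathfrak m\neq K$, and the cyclic left module $\overline\HH/\overline\HH\mathfrak m$ is non-zero. It is graded, and bounded below because $\CC[y]/\CC[y]\mathfrak m$ is finite dimensional. So it lies in $\OO_c$, and any irreducible quotient of it is an $L_c(\lb)$ killed by $e$.
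\end{proof}

\subsection{Partitions with the same weights}

By \eqref{weight}, boxes $b=(l,i,j)$ and $b'=(l',i',j')$ have the same weight at $c$ exactly if
\begin{equation}\label{same}
l-l'+(i-i')r=d_l-d_{l'}+r\big((j-j')-(i-i')\big)c_0.
\end{equation}

\begin{lemma}\label{collision}
There are distinct $r$-partitions $\lb$ and $\mu^\bullet$ of $n$ with $\wt_c(\lb)=\wt_c(\mu^\bullet)$ exactly if $c$ satisfies (a) or (b) of Theorem~\ref{main}.
\end{lemma}
\begin{proof}
Suppose $\lb$ and $\mu^\bullet$ exist. Choose $b\in\lb\setminus\mu^\bullet$ so that $\mu^\bullet\cup\{b\}$ is an $r$-partition. Some $b'\in\mu^\bullet\setminus\lb$ has the same weight as $b$. Then $b=(l,i,j)$ and $b'=(l',i',j')$ lie in one $r$-partition of $n+1$, and if $l=l'$ then neither is weakly northwest of the other. These properties are symmetric in $b$ and $b'$ and imply $S(b)\neq S(b')$. So we may assume that $k=l-l'+(i-i')r$ is positive, and in particular that $i\geq i'$.

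If $l=l'$, then $i>i'$ and $j<j'$. Counting boxes in the first row and column gives $i+j'-1\leq n+1$, so $m=(i-i')+(j'-j)\leq n$. By \eqref{same} we have $c_0=-(i-i')/m$, and (a) holds.

If $l\neq l'$, then $r$ does not divide $k$, and $ij+i'j'\leq n+1$. Put
$$(p,q)=\begin{cases}(i-i'+1,\ j-j'+1)&\text{if }j\geq j',\\ (i-i'+1+j'-j,\ 1)&\text{if }j<j'.\end{cases}$$
Then $pq\leq ij\leq n$ in the first case and $pq\leq i+j'-1\leq n$ in the second. In both, $q-p=(j-j')-(i-i')$ and $k\leq l+(p-1)r$. By \eqref{same}, (b) holds.

For the converse, first assume (a). We use only the component $\lambda^0$. Put $h=m-k$. Moving a box down $k$ rows changes its weight by the same amount as moving it right $h$ columns. Let $\rho$ be the rectangle with $k$ rows and $h$ columns. If $n\leq kh$, choose a partition of $n-1$ inside $\rho$ containing the $m-1$ boxes of the first row and column of $\rho$. Adding a box to its first row or to its first column gives two partitions of $n$ with the same weights. If $n>kh$, write $n=akh+|\nu|$ with $a\geq1$ and $\nu$ a non-empty partition inside $\rho$. Place $a$ copies of $\rho$ followed by $\nu$, either from left to right or from top to bottom. The resulting partitions have the same weights, and only the second has more than $k$ rows.

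Now assume (b). Write $k=l-l'+tr$ with $0\leq l'\leq r-1$; then $l'\neq l$ and $0\leq t\leq p-1$. Put $u=t+q-p$, so that $u\leq q-1$, and let
$$(b,b')=\begin{cases}\big((l,t+1,u+1),\ (l',1,1)\big)&\text{if }u\geq0,\\ \big((l,t+1,1),\ (l',1,1-u)\big)&\text{if }u<0.\end{cases}$$
These boxes have the same weight by \eqref{same}. If $t=u=0$, then a row of $n$ boxes has the same weights in component $l$ as in component $l'$, and we are done. Otherwise, let $\nu^\bullet$ be the smallest $r$-partition to which each of $b$ and $b'$ can be added. It has $(t+1)(u+1)-1$ boxes if $u\geq0$ and $t-u=p-q$ boxes if $u<0$, so at most $n-1$. Enlarge it to $n-1$ boxes by lengthening the first row of $\nu^l$ if $t>0$, or the first column of its only non-empty component if $t=0$. Both boxes can still be added, and $\nu^\bullet\cup\{b\}$ and $\nu^\bullet\cup\{b'\}$ have the same weights.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

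By Lemma~\ref{duflo}, $c$ is aspherical exactly if fewer than $N$ of the modules $eL_c(\lb)$ are non-zero. By Theorem~\ref{count}, this happens exactly if two of the $N$ multisets $\wt_c(\lb)$ coincide. By Lemma~\ref{collision}, that happens exactly if (a) or (b) holds.\qed

\end{document}
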